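\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\sh}{sh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tc}{\theta^{\circ}}
\newcommand{\wc}{w^{\circ}}

\title{\textit{Ex Post} Rationalization in the Long Run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an agent who rationalizes her past choices and faces the same kind of decision again and again. With experience she stops responding to sunk costs and acts like a classical agent, but typically with the wrong tastes. For generic parameters her tastes converge almost surely, and the possible limits are exactly the local maxima of one explicit function, whether she is na\"ive or sophisticated. We find the exact exponent of convergence. When foresight is poor, an arbitrarily weak motive to rationalize can drive identical agents to opposite extremes. (JEL: D11, D83, D91)
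\end{abstract}

\newpage

\section{Introduction}

Excuses accumulate. A person who explains away one mistake has to live with the explanation. It shapes her next choice, and then that choice needs explaining too.

\citet{ELR}, henceforth ELR, model an agent who adapts her preferences to justify what she has done. Their results concern a single decision in two stages. Yet most of the choices that matter to economists recur. Does experience cure a rationalizer, or does it entrench her mistakes? Do her rationales ever settle down, and if so, where?

To see what repetition adds, start with a sunk-cost story in the style of \citet{Thaler}.

\begin{example}\label{ex:first}
Ann pays \$50 to rent a sailboat for Saturday. Saturday is bitterly cold. She sails, although she would have stayed ashore had the boat been free.
\end{example}

\begin{example}\label{ex:second}
The next Saturday is just as cold, and a friend lends Ann a boat for free. She sails again.
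\end{example}

Suppose that sailing is worth $90$ to Ann, that the cold costs her $100$, and that she can persuade herself that sailing is worth any $\theta\in[0,200]$. She puts weight $1-\gamma$ on material utility and weight $\gamma$ on avoiding regret, where regret is measured by the $\theta$ that she adopts. She treats each Saturday as the last. In Example~\ref{ex:first}, sailing costs her $10$ in material terms and leaves no regret if $\theta\ge150$. Staying ashore leaves a regret of at least $50$. So she sails if $\gamma>1/6$.

In Example~\ref{ex:second}, Ann has paid nothing for the boat. But justifying the first Saturday requires $\theta\ge 150$, and justifying a day ashore requires $\theta\le100$. No rationale does both, so staying ashore again leaves a regret of at least $50$, and again she sails if $\gamma>1/6$. Her behavior no longer depends on whether she paid. She simply looks like someone who loves to sail.

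We show that this is the general outcome, and we determine which tastes can result. The agent faces a recurring decision problem with any finite number of stages and any exogenous flow of information. Her rationales are indexed by a vector $\theta$, and $\theta^*$ indexes her material utility. She may switch rationales whenever she likes. Two functions summarize the problem. The \emph{foresight value} $f(\theta)$ is what a classical agent with taste $\theta$ expects to get in one round. The \emph{hindsight value} $h(\theta)$ is what that agent would expect to get if she knew in advance how the round would turn out. Let
\begin{equation}\label{eq:W}
W(\theta)\equiv f\big((1-\gamma)\theta^*+\gamma\theta\big)-\gamma h(\theta).
\end{equation}

Our first result is that rationalization hardens into preference. If $h$ is strongly convex, sunk-cost effects die out. In round $n$, each of the agent's actions is within $O(\log n/n)$ of optimal for a classical utility function that is fixed before the round starts. For almost every $\theta^*$, that utility function converges with probability one.

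Our main result characterizes the limits. In smooth problems, and for almost every $\theta^*$, \emph{the agent's rationale converges to $\theta$ with positive probability if and only if $\theta$ is a local maximizer of $W$.} This holds in any finite dimension. It holds for na\"ifs and sophisticates, and for any degree of patience. We also find the exact exponent of convergence, which has a phase transition.

The limit is typically wrong. The agent drifts toward tastes under which hindsight has less to teach her. She can avoid a permanent loss only if a classical agent's \textit{ex post} mistakes happen to cancel on average.

The loss need not be small when $\gamma$ is small. Consider Gaussian discrete choice, and let $\rho$ be the correlation between the agent's forecast of a payoff and the payoff itself. If $\gamma<\rho$, the agent converges to an exaggerated version of her material tastes, provided that the exaggeration is among her rationales. If $\gamma>\rho$, she almost surely ends up at the edge of what she can believe. With one attribute and a wide range of rationales, identical agents facing identical odds become devotees or abstainers, depending on their luck.

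Section~\ref{sec:lit} discusses related work, and Section~\ref{sec:model} sets out the model. Section~\ref{sec:long} contains the main theorems, which Section~\ref{sec:apps} applies. Section~\ref{sec:ext} describes what remains open.

\section{Literature review}\label{sec:lit}

The agent we study is ELR's, whose theory builds on \citet{Eyster}. ELR prove comparative statics, a representation theorem and an identification theorem for two periods. They outline a multi-period version and ask whether it should require rationales to be stable over time, but they prove no results for it. We adopt that version and find that stability arises by itself. \citet{KORS} study multi-step planning by an agent who suffers a penalty for quitting that is proportional to her sunk costs. They bound her losses on a single project, and her tastes do not change.

Other theories let beliefs or tastes adapt to past actions \citep{Yariv,EK,ABS,Yang}. \citet{BBMZ} study the dynamics of an agent who chooses her worldview, including a pull toward pure worldviews; see also \citet{Liu}. \citet{HL} propose a learning model in which a desire for coherence moves preferences toward past choices. In our setting, tastes move to reduce regret over forgone alternatives, and the limit is governed by the gap between foresight and hindsight.

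Closest in spirit is \citet{HKSself}. Their agent misreads the motives behind his past behavior, and in stable situations he comes to look sophisticated while remaining biased. That paper belongs to the literature on misspecified learning \citep{EP,EPY,HKSconv}. Our steady states resemble Berk--Nash equilibria, with regret in place of Kullback--Leibler divergence. Our agent has nothing to learn, since she knows the distribution of states. Misspecified learning can fail to converge, whereas our problem has a potential function.

We borrow several techniques. The potential argument follows the analysis of fictitious play by \citet{MS}. That reinforced processes reach stable points and avoid unstable ones is a theme of urn theory and stochastic approximation \citep{HLS,Arthur,Pemantle,BD,Benaim}, and a change of rate at $1/2$ is familiar from urns \citep{Freedman}. Those theorems do not apply as they stand. Our agent's state is an entire regret function, and her actions can be the equilibrium of a game among her selves. We therefore give direct proofs, using an expansion in the style of \citet{Bahadur}.

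\section{Statement of theory}\label{sec:model}

Life consists of \textbf{rounds}, each with $L$ stages. At stage $\ell$ the agent sees a signal $s^\ell$ and chooses an action $a^\ell$ from a finite menu. The menu can depend on the earlier actions and signals of the round. After stage $L$ she sees a final signal $s^{L+1}$. The \textbf{state} $s=(s^1,\dots,s^{L+1})$ is drawn independently in each round, from a known distribution that does not depend on her actions. We write $a=(a^1,\dots,a^L)$, and $A(s)$ for the feasible action sequences in state $s$.

For $\theta\in\R^k$, let
\[
v_\theta(a,s)\equiv m(a,s)+\theta\cdot q(a,s).
\]
We call $q$ the \textbf{attributes} of the outcome and assume that $|q|\le\bar q$. The \textbf{rationales} are the $v_\theta$ with $\theta\in\Theta$, where $\Theta\subset\R^k$ is compact and convex with non-empty interior. \textbf{Material utility} is $v_{\theta^*}$, where $\theta^*\in\Theta$.\footnote{Menus are non-empty subsets of a fixed finite set. Signals lie in Borel spaces, all functions and strategies are Borel, and we fix versions of the conditional distributions. We assume that $\max_{a\in A(s)}|m(a,s)|$ has finite expectation, both unconditionally and given any initial string of signals.}

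After each round, life continues with probability $\delta\in[0,1)$. Let $V_\theta$ be the sum of $v_\theta$ over all rounds lived, past and future. A \textbf{node} is a history at which the agent must act. At a node, let $B(\theta)$ be the highest conditional expectation of $V_\theta$ that she could reach if she remade her past choices with her present information and then continued optimally. Her \textbf{total utility} is
\begin{equation}\label{eq:total}
(1-\gamma)\underbrace{\E[V_{\theta^*}]}_{\text{material utility}}+\ \gamma\underbrace{\big(\E[V_\theta]-B(\theta)\big)}_{\text{rationalization utility}},
\end{equation}
where $\gamma\in(0,1)$ and expectations are conditional on the node. With one round of two stages, and the state revealed between them, \eqref{eq:total} at the second stage is ELR's two-period objective.

We consider three types of agent.
\begin{enumerate}
\item At each node, a \textbf{na\"if} chooses $\theta$ and a plan for the rest of her life to maximize \eqref{eq:total}. She carries out the first step of the plan.
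\item At each node, on or off the path of play, a \textbf{sophisticate} chooses $\theta$ and her current action to maximize \eqref{eq:total}, correctly anticipating her later behavior.
\item At each node, an \textbf{empathetic sophisticate} acts to maximize the expectation of the total utility that she will have when life ends, with $\theta$ chosen optimally at that time.
\end{enumerate}
Our results hold for each type, however she breaks ties or randomizes, and in every equilibrium of the sophisticate's game. Limits are taken along the infinite sequence of play that results when life keeps continuing.

Define the \textbf{working taste} $w(\theta)\equiv(1-\gamma)\theta^*+\gamma\theta$. Then \eqref{eq:total} equals $\E[V_{w(\theta)}]-\gamma B(\theta)$. Let
\[
\varphi(\theta,s)\equiv\max_{a\in A(s)}v_\theta(a,s),\qquad h(\theta)\equiv\E[\varphi(\theta,s)],\qquad f(\theta)\equiv\max_\sigma\E[v_\theta(\sigma(s),s)],
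\]
where $\sigma$ ranges over one-round strategies, in which each action depends only on the signals seen so far. Both the \textbf{hindsight value} $h$ and the \textbf{foresight value} $f$ are convex.

Write $a_i$, $s_i$, $q_i$ and $m_i$ for the realizations in round $i$. After $n$ rounds, the agent's regret under rationale $\theta$ is a constant minus
\[
G_n(\theta)\equiv\sum_{i\le n}\big[\theta\cdot q_i-\varphi(\theta,s_i)\big].
\]
Her \textbf{standing rationale} $\theta_n$ is a maximizer of $G_n$ on $\Theta$, chosen by any fixed measurable rule. It is the best available defense of her record so far. She is free to adopt a different one.

\subsection{Discussion of modeling choices}

The linear form covers any finite-dimensional convex set of utility functions whose differences are bounded. The coordinates of $\theta$ can be values for goods, or beliefs about a fact that is never observed.

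Repetition matters because a single rationale must account for the whole record. For this to discipline the agent, different rationales must disagree often enough about what she should have done.

\begin{definition}
The problem is \textbf{regular} if there is $c>0$ such that
\[
h(\theta)+h(\theta')-2h\big(\tfrac{\theta+\theta'}{2}\big)\ge 2c|\theta-\theta'|^2\qquad\text{for all }\theta,\theta'\in\Theta.
\]
\end{definition}

For instance, suppose that the agent decides whether to buy one good at a random total cost. The problem is regular if that cost has a density that is bounded away from zero on $\Theta$.

The finer results need more. The \textbf{gap} of an action, for taste $w$, is what a classical agent with utility $v_w$ would lose in expectation by taking that action at the node and continuing optimally. The action is \textbf{$\epsilon$-optimal} for $w$ if its gap is at most $\epsilon$. Let $\sigma_w$ be a one-round strategy that always takes an action with zero gap. Let $Q(\theta,s)$ be the attributes of an \textit{ex post} optimum under $v_\theta$.

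\begin{definition}
The problem is \textbf{smooth} if the following hold.
\begin{enumerate}
\item[(S1)] $\Theta$ is a polytope, and $f$ and $h$ are $C^2$ on $\R^k$ with positive definite Hessians.
\item[(S2)] Near-ties are rare. There is $C$ such that for all $w\in\Theta$ and $\epsilon>0$, with probability at least $1-C\epsilon$, the strategy $\sigma_w$ meets no node at which two actions are $\epsilon$-optimal for $w$.
\item[(S3)] Mistakes occur in every direction. For all $w,\theta\in\Theta$ and $e\ne0$, with positive probability $e\cdot q(\sigma_w(s),s)>e\cdot Q(\theta,s)$.
\end{enumerate}
\end{definition}

Smooth problems are regular. A little payoff noise, of the kind used in dynamic discrete choice, is enough for smoothness.

\begin{proposition}\label{prop:smooth}
Take a problem with finitely many states, in which menus and attributes depend only on actions, the attributes affinely span $\R^k$, and $\Theta$ is a polytope. Add to $m$ independent centered Gaussian shocks with any positive variances: one for each partial sequence $(a^1,\dots,a^\ell)$, revealed with $s^\ell$, and one more for each complete sequence, revealed with $s^{L+1}$. The resulting problem is smooth.
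\end{proposition}
The proof is in Appendix~\ref{app:C}.

\section{Long-run behavior}\label{sec:long}

\subsection{Convergence}

Suppose that the agent follows a strategy with mean attributes $y$. In a regular problem, a unique rationale minimizes her expected regret, namely
\[
\vartheta(y)\equiv\argmax_{\theta\in\Theta}\{\theta\cdot y-h(\theta)\}.
\]
Conversely, a strategy that is optimal for the working taste $w(\theta)$ has mean attributes in the subdifferential $\partial f(w(\theta))$. A steady state closes this loop.

\begin{definition}
Rationale $\theta$ is \textbf{self-justifying} if $\theta=\vartheta(y)$ for some $y\in\partial f(w(\theta))$.
\end{definition}

When $f$ and $h$ are differentiable, this says that $\nabla f(w(\theta))-\nabla h(\theta)$ is an outward normal to $\Theta$ at $\theta$, possibly zero. That is the first-order condition for maximizing the function $W$ in \eqref{eq:W}. At an interior point it reads $\nabla f(w(\theta))=\nabla h(\theta)$: on average, the agent does just what her rationale says she should have done. With one good, she regrets buying exactly as often as she regrets not buying.

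\begin{theorem}\label{thm:conv}
Suppose that the problem is regular. There is a constant $C$ such that the following hold almost surely.
\begin{enumerate}
\item For all large $n$, at every node of round $n+1$, the agent's action is $(C\log n/n)$-optimal for $w(\theta_n)$, and any rationale that she adopts is within $C\log n/n$ of $\theta_n$.
\item The limit points of $(\theta_n)$ form a connected set of self-justifying rationales, and $W(\theta_n)$ converges.
\end{enumerate}
Moreover, for Lebesgue-almost every $\theta^*\in\Theta$ there are finitely many self-justifying rationales, so $\theta_n$ converges almost surely to one of them.
\end{theorem}
The proof is in Appendix~\ref{app:A}.

Part 1 says that sunk-cost effects disappear. The taste $w(\theta_n)$ is set before the round begins, and a classical agent with that taste ignores whatever she sinks or forgoes during the round. In a smooth problem, (S2) implies that the rationalizer departs from this classical agent's path with probability $O(\log n/n)$. An experimenter who varies sunk costs for a seasoned subject will find almost nothing.

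The reason is that a long record is expensive to reinterpret. Moving the rationale a distance $d$ raises regret over the past by about $nd^2$, while the gain over the present and future is at most a multiple of $d$. So the agent's successive selves nearly agree, and sophistication hardly matters. Each self then chooses actions to suit the rationale, and revises the rationale to suit the actions. Up to a summable error, both steps raise average total utility, which rules out cycles.

\subsection{Characterization of limits}

Not every self-justifying rationale can survive. Take a smooth problem and a self-justifying $\tc$. Let $\wc\equiv w(\tc)$ and $\nu\equiv\nabla f(\wc)-\nabla h(\tc)$. Let $T$ be the linear space parallel to the smallest face of $\Theta$ that contains $\tc$.

\begin{definition}
The self-justifying rationale $\tc$ is \textbf{nondegenerate} if $\nu$ lies in the relative interior of the normal cone of $\Theta$ at $\tc$, and the Hessian of $W$ at $\tc$, restricted to $T$, is nonsingular.
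\end{definition}

At an interior point, this asks only for a nonsingular Hessian.

\begin{theorem}\label{thm:char}
Suppose that the problem is smooth.
\begin{enumerate}
\item For almost every $\theta^*\in\Theta$, every self-justifying rationale is nondegenerate.
\item If $\tc$ is a nondegenerate self-justifying rationale, then $\Prob(\theta_n\to\tc)>0$ if and only if $\tc$ is a local maximizer of $W$ on $\Theta$.
\end{enumerate}
Hence, for almost every $\theta^*$, the standing rationale converges almost surely, and the support of its limit is exactly the set of local maximizers of $W$.
\end{theorem}
The proof is in Appendix~\ref{app:B}.

Theorem~\ref{thm:char} reduces the dynamic problem to a static one. To list the tastes that a rationalizer may end up with, compute two classical value functions and find the local maxima of \eqref{eq:W}. The list does not depend on her type or on $\delta$, although the probabilities may. Every entry is reached from an empty record, without trembles. In particular, understanding her own psychology does not protect the agent from any local maximum, however bad it is.

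\subsection{Speed of convergence}

Define the \textbf{feedback ratio} at $\tc$ by
\[
\lambda\equiv\max_{e\in T\setminus\{0\}}\ \gamma\,\frac{e^\top\nabla^2f(\wc)\,e}{e^\top\nabla^2h(\tc)\,e},
\]
with $\lambda=0$ if $T=\{0\}$. It compares how far a change of rationale moves behavior with how far behavior must move to justify that change. A nondegenerate $\tc$ is a local maximizer if $\lambda<1$. Otherwise $\lambda>1$, and it is not.

\begin{theorem}\label{thm:speed}
Suppose that the problem is smooth and that $\tc$ is a nondegenerate local maximizer of $W$. Almost surely on the event $\theta_n\to\tc$, the following hold. If $\tc$ is a vertex of $\Theta$, then $\theta_n=\tc$ for all large $n$. Otherwise,
\[
\limsup_{n\to\infty}\frac{\log|\theta_n-\tc|}{\log n}=-\min\Big\{\frac12,\,1-\lambda\Big\}.
\]
\end{theorem}
The proof is in Appendix~\ref{app:B}.

For $\lambda\le1/2$, tastes settle with the same exponent as a sample mean. For $\lambda>1/2$, the echo of early luck fades more slowly than sampling noise, and the exponent goes to zero as $\lambda$ approaches one.

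\section{Applications of results}\label{sec:apps}

\subsection{Does experience cure rationalization?}

Let $I\equiv h-f\ge0$ be the \textbf{value of hindsight}. Let
\[
\mathcal L(\theta)\equiv f(\theta^*)-f(w(\theta))-(\theta^*-w(\theta))\cdot\nabla f(w(\theta))
\]
be the expected material loss per round from acting on the taste $w(\theta)$.

\begin{proposition}\label{prop:cure}
Suppose that the problem is regular, $f$ and $h$ are differentiable, $f$ is strictly convex, and $\theta^*$ is interior.
\begin{enumerate}
\item If $\nabla I(\theta^*)\ne0$, then almost surely the agent's expected material loss in round $n+1$, given the first $n$ rounds, has a positive lower limit.
\item Every self-justifying $\theta\neq\theta^*$ satisfies $(\theta-\theta^*)\cdot\nabla I(\theta)<0$. In particular, if $I$ is constant then $\theta_n\to\theta^*$ almost surely.
\item If $W(\theta)\ge W(\theta^*)$, then $\mathcal L(\theta)\le\frac{\gamma}{1-\gamma}I(\theta^*)$.
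\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:C}.

The vector $\nabla I(\theta^*)$ is the average difference between what a classical agent wishes she had chosen and what she chose. By part 1, any such bias leaves a permanent loss, for every $\gamma>0$. By part 2, the distortion points in a direction along which the value of hindsight is falling. The agent comes to care less about what she cannot foresee.

The bound in part 3 also limits a na\"if's expected loss in ELR's two-period model.\footnote{At the second stage she could take the materially best action and adopt $\theta^*$. So $1-\gamma$ times her loss is at most $\gamma$ times the material regret of that plan, whose expectation is $I(\theta^*)$.} In the long run it still holds at the global maximum of $W$. We now show that other local maxima can violate it by any factor.

\subsection{Exaggeration and polarization}

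Each round has one stage. The agent chooses among finitely many alternatives whose attributes $q(a)$ affinely span $\R^k$. The attributes have prices $p\in\R^k$, and
\[
v_\theta(a,s)=(\theta-p)\cdot q(a)+\rho\,\varepsilon_a+\sqrt{1-\rho^2}\,\varepsilon'_a .
\]
The shocks are independent standard normals. She sees $\varepsilon$ before choosing and $\varepsilon'$ afterward, so $\rho\in(0,1)$ measures the quality of her foresight. Let $\Theta$ be a polytope. The problem is smooth by Proposition~\ref{prop:smooth}. For $\gamma\ne\rho$, put
\begin{equation}\label{eq:gauss}
\tc\equiv p+\frac{1-\gamma}{\rho-\gamma}(\theta^*-p).
\end{equation}

\begin{proposition}\label{prop:gauss}
\leavevmode
\begin{enumerate}
\item If $\gamma<\rho$ and $\tc$ is interior to $\Theta$, then $\theta_n\to\tc$ almost surely. The feedback ratio is $\gamma/\rho$, and the limiting working taste satisfies
\[
\wc-p=\frac{\rho(1-\gamma)}{\rho-\gamma}(\theta^*-p).
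\]
\item If $\gamma>\rho$, then almost surely every limit point of $(\theta_n)$ is on the boundary of $\Theta$.
\item If $\gamma>\rho$, $k=1$ and $\tc$ is interior to $\Theta$, then $\theta_n$ converges almost surely to an endpoint of $\Theta$, and each endpoint has positive probability.
\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app:C}.

In part 1 the multiplier on $\theta^*-p$ exceeds one, so a mild liking becomes a strong one. It diverges as $\gamma$ rises to $\rho$. Convergence slows once $\gamma$ exceeds $\rho/2$. These thresholds do not depend on the number of alternatives or on their attributes. Also, for any interior target $\tc$, equation \eqref{eq:gauss} can be solved for $p$. A seller who commits to constant prices can therefore cultivate any interior rationale, with probability one.

For part 3, let there be two alternatives with $q\in\{0,1\}$, and let $p=0$, $\theta^*=-1$ and $\Theta=[-\bar\theta,\bar\theta]$. The agent materially dislikes the activity. Fix any $\gamma>0$ and any $\rho<\gamma$. For large $\bar\theta$, with positive probability she converges to the rationale $\bar\theta$, and then she chooses the activity nearly every time. As $\bar\theta$ grows, her loss per round at this limit tends to $f(\theta^*)+1\ge1$. The two-period bound is at most $\gamma/((1-\gamma)\sqrt\pi)$, which vanishes with $\gamma$. A motive too weak to matter in one decision can decide what the agent does for the rest of her life.

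\section{Extensions}\label{sec:ext}

Our results have limits that suggest further work. We assume that information does not depend on actions. If the agent sees only the payoffs of what she chose, her benchmark depends on her behavior, and our potential function no longer applies. We also assume that she remembers her whole record, and we hold $\delta$ fixed as the record grows. The results thus describe an agent whose past is long compared with the future that she expects.

We do not treat problems that fail regularity, such as unperturbed problems with finitely many states. Finally, we do not prove that the sophisticate's game has an equilibrium when $\delta>0$; the theorems apply to any that exists. For $\delta=0$, backward induction supplies one. Optimal behavior for the other two types exists by dynamic programming.

\section{Conclusion}

It is tempting to treat the sunk-cost effect as a beginner's error. For a rationalizer, the effect does fade with experience. It fades because her excuses have become her tastes, and those tastes can be computed from the value of foresight and the value of hindsight. Her choices end up consistent, but that is no evidence that they serve her well.

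\appendix

\section{Proof of Theorem \ref{thm:conv}}\label{app:A}

Throughout the appendices, $C$ is a constant that may change from line to line, and $\F_n$ is the history of the first $n$ rounds. The functions $\varphi(\cdot,s)$, $f$ and $h$ are convex and $\bar q$-Lipschitz. So is the classical value of any action at any node, and thus gaps are $2\bar q$-Lipschitz in the taste. A strategy falls short of the classical optimum by the expected sum of its gaps.

Call a finite list of states \textbf{$(\kappa,r)$-firm} if
\[
\sum_i\Big[\varphi(\theta,s_i)+\varphi(\theta',s_i)-2\varphi\big(\tfrac{\theta+\theta'}2,s_i\big)\Big]\ge\kappa|\theta-\theta'|^2
\]
for all $\theta,\theta'\in\Theta$ with $|\theta-\theta'|\ge r$. Each summand is non-negative, so adding states preserves firmness.

\begin{lemma}\label{lem:firm}
Suppose that $s_1,\dots,s_n$ is $(\kappa,r)$-firm. Whatever the past actions, at every node of round $n+1$ the agent's action is $C(r+1/\kappa)$-optimal for $w(\theta_n)$, and any rationale that she adopts is within $C(r+1/\kappa)$ of $\theta_n$. Also, $|\theta_{n+1}-\theta_n|\le C(r+1/\kappa)$.
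\end{lemma}

\begin{proof}
Let $R$ be $\Lambda$-Lipschitz, let $\theta$ maximize $G_n+R$ on $\Theta$, and let $d=|\theta-\theta_n|$. If $d\ge r$, then
\[
\Lambda d\ge G_n(\theta_n)-G_n(\theta)\ge 2G_n\big(\tfrac{\theta+\theta_n}{2}\big)-G_n(\theta)-G_n(\theta_n)\ge\kappa d^2 .
\]
Hence $d\le r+\Lambda/\kappa$. Put $\epsilon_j\equiv r+2\bar q\big(j+\frac1{1-\delta}\big)/\kappa$. Since $G_{n+j}-G_n$ is $2\bar qj$-Lipschitz, every maximizer of $G_{n+j}$ is within $\epsilon_j$ of $\theta_n$. This gives the last claim.

At a node in round $n+j+1$,
\[
B(\theta)=\sum_{i\le n+j}\varphi(\theta,s_i)+B^0(\theta)+\frac{\delta}{1-\delta}f(\theta),
\]
where $B^0$, the benchmark for the current round, is $\bar q$-Lipschitz. Holding the continuation fixed, \eqref{eq:total} is therefore a constant plus $\gamma(G_n+R)$, where $R$ has Lipschitz constant $2\bar q(j+\frac1{1-\delta})$. So any rationale adopted at that node is within $\epsilon_j$ of $\theta_n$. Write $\bar w=w(\theta_n)$.

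\textbf{Na\"if:} Given her rationale $\theta$, her plan maximizes $\E[V_{w(\theta)}]$. Her action thus has zero gap for $w(\theta)$, and gap at most $2\bar q\epsilon_0$ for $\bar w$.

\textbf{Sophisticate:} Let $\sh(x,a)$ be the amount by which $\E[V_{\bar w}]$ falls short of its maximum at node $x$ if she takes action $a$ and then follows the equilibrium. This is at least the gap of $a$ for $\bar w$. Let $x$ be in round $n+j+1$, let $a$ be an equilibrium action, chosen with rationale $\theta$, and let $a^0$ have zero gap for $\bar w$. Action $a$ is at least as good as $a^0$ for $w(\theta)$. The expected attributes of the current and later rounds sum to at most $\bar q/(1-\delta)$ in norm. Hence
\[
\sh(x,a)\le\sh(x,a^0)+\frac{2\bar q\,\epsilon_j}{1-\delta}.
\]
Now $\sh(x,a^0)$ is the expected equilibrium shortfall at the next node, multiplied by $\delta$ if that node is in a new round. Expected shortfalls at the start of a round are bounded by $2\E[\max_a|v_{\bar w}|]/(1-\delta)$. Iterating, at every node of round $n+1$ we get
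\[
\sh(x,a)\le\frac{2\bar qL}{1-\delta}\sum_{j\ge0}\delta^j\epsilon_j\le C(r+1/\kappa).
\]

\textbf{Empathetic sophisticate:} If life ends after round $n+j$, her final total utility is
\[
V_{\bar w}-\gamma\sum_{i\le n+j}\varphi(\theta_n,s_i)+\gamma\Big[\max_\Theta G_{n+j}-G_{n+j}(\theta_n)\Big].
\]
The second term does not depend on her actions. The bracket lies in $[0,2\bar qj\epsilon_j]$, because $\theta_n$ maximizes $G_n$. As $j$ is geometric, the expectation of the bracket is at most $C(r+1/\kappa)$ under any strategy. So at any node of round $n+1$, her optimal continuation comes within $C(r+1/\kappa)$ of maximizing $\E[V_{\bar w}]$. This bounds the gap of her action.
\end{proof}

The next lemma concerns only the i.i.d.\ states. Part (c) is used in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:typical}
Suppose that the problem is regular. There is $C_1$ such that almost surely, for all large $n$:
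\begin{enumerate}
\item[(a)] The list $s_1,\dots,s_n$ is $(cn,\,C_1\log n/n)$-firm.
\item[(b)] For all $\theta\in\Theta$, $\big|\sum_{i\le n}[\varphi(\theta,s_i)-\varphi(\theta^*,s_i)]-n[h(\theta)-h(\theta^*)]\big|\le n^{3/5}$.
\end{enumerate}
Suppose also that $h$ is $C^2$. Fix $\tc\in\Theta$ and put $Q_i\equiv Q(\tc,s_i)$. Then almost surely, for all large $n$:
\begin{enumerate}
\item[(c)] For all $\theta\in\Theta$ and all subgradients $g_i\in\partial\varphi(\theta,s_i)$,
\[
\Big|\sum_{i\le n}(g_i-Q_i)-n\big[\nabla h(\theta)-\nabla h(\tc)\big]\Big|\le\Big(1+\sqrt{n|\theta-\tc|}\Big)\log^2n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a pair of points at distance $d$, the summands in the definition of firmness lie in $[0,\bar qd]$ and have mean at least $2cd^2$. By the multiplicative Chernoff bound, their sum is below $\frac32cnd^2$ with probability at most $\exp(-cnd/(16\bar q))$. Take an $n^{-3}$-net of $\Theta$ with $O(n^{3k})$ points, and apply this to all its pairs with $d\ge C_1\log n/(2n)$. For large $C_1$, the total failure probability is summable in $n$. Replacing an arbitrary pair by the nearest pair in the net changes the sum by at most $4\bar qn^{-2}$, which is negligible beside $nd^2\ge1/n$. The Borel--Cantelli lemma gives (a).

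(b) The summands are bounded and Lipschitz in $\theta$. Apply Hoeffding's inequality on a $1/n$-net, and then Borel--Cantelli.

(c) We first bound the variation of subgradients. Fix $\theta\in\Theta$ and $0<t\le1+\operatorname{diam}\Theta$. Let $t'=2\sqrt k\,t$, let $e_1,\dots,e_k$ be the standard basis, and put
\[
\Sigma\equiv\sum_{l=1}^k\big[\varphi(\theta+t'e_l,s)+\varphi(\theta-t'e_l,s)-2\varphi(\theta,s)\big].
\]
For $g\in\partial\varphi(\theta,s)$, the convex function $x\mapsto\varphi(\theta+x,s)-\varphi(\theta,s)-g\cdot x$ is non-negative. It is at most $\Sigma$ at each point $\pm t'e_l$, hence on their convex hull, which contains the ball of radius $2t$. So its subgradients on the ball of radius $t$ have norm at most $\Sigma/t$. Thus any subgradient of $\varphi(\cdot,s)$ at a point within $t$ of $\theta$ differs from $g$ by at most
\[
\omega(\theta,t,s)\equiv\min\{2\bar q,\Sigma/t\}.
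\]
Since $h$ is $C^2$, we have $\E[\omega]\le Ct$, and hence $\E[\omega^2]\le Ct$.

Take a $1/n$-net with $O(n^k)$ points, and a point $\theta'$ in it. As $Q(\theta',s)\in\partial\varphi(\theta',s)$, the bounded vectors $Q(\theta',s_i)-Q_i$ have mean $\nabla h(\theta')-\nabla h(\tc)$ and second moment at most $C|\theta'-\tc|$. By Bernstein's inequality, with probability at least $1-n^{-k-2}$, their sum is within $C(\sqrt{n|\theta'-\tc|\log n}+\log n)$ of its mean, and also $\sum_{i\le n}\omega(\theta',1/n,s_i)\le C\log n$. The second bound extends the first to all $\theta$ within $1/n$ of $\theta'$ and all choices of subgradients. A union bound and Borel--Cantelli give (c).
\end{proof}

\textbf{Part 1} follows from Lemma~\ref{lem:firm} and Lemma~\ref{lem:typical}(a). These also give $|\theta_{n+1}-\theta_n|\to0$, so the set of limit points is connected.

\textbf{Part 2.} By regularity, for all $y$ and all $\theta\in\Theta$,
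\begin{equation}\label{eq:growth}
[\vartheta(y)\cdot y-h(\vartheta(y))]-[\theta\cdot y-h(\theta)]\ge2c|\theta-\vartheta(y)|^2 .
\end{equation}
Adding this inequality at $(y,\vartheta(y'))$ and at $(y',\vartheta(y))$ shows that $\vartheta$ is Lipschitz.

Let $\mathcal X\subset\R^{k+1}$ be the closed convex hull of the vectors $(\E[q],\E[m])$ generated by one-round strategies. It is compact, and $\mu+w\cdot y\le f(w)$ for all $(y,\mu)\in\mathcal X$ and all $w\in\R^k$. For $z=(y,\mu)\in\mathcal X$, define the continuous functions
\[
K(z)\equiv\max_{\theta\in\Theta}\{\mu+w(\theta)\cdot y-\gamma h(\theta)\},\qquad
\Gamma(z)\equiv f(w(\vartheta(y)))-\mu-w(\vartheta(y))\cdot y\ge0 .
\]
The maximum in $K$ is attained at $\vartheta(y)$, so $K(z)+\Gamma(z)=W(\vartheta(y))$.

Let $(y_n,\mu_n)\equiv\E[(q_n,m_n)\mid\F_{n-1}]\in\mathcal X$. Let $z_n=(\bar y_n,\bar\mu_n)$ be the average of the first $n$ of these vectors, and let $\vartheta_n\equiv\vartheta(\bar y_n)$. By Azuma's inequality, $\sum_{i\le n}(q_i-y_i)=O(n^{3/5})$ almost surely. With Lemma~\ref{lem:typical}(b), this shows that $G_n(\theta)/n$ equals $\theta\cdot\bar y_n-h(\theta)$ up to a term that is constant in $\theta$ and a uniform error $O(n^{-2/5})$. By \eqref{eq:growth}, $|\theta_n-\vartheta_n|=O(n^{-1/5})$. Part 1 then gives
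\[
\mu_{n+1}+w(\vartheta_n)\cdot y_{n+1}\ge f(w(\vartheta_n))-O(n^{-1/5}).
\]
Using $\vartheta_n$ as a candidate in the definition of $K(z_{n+1})$, we obtain
\[
K(z_{n+1})\ge K(z_n)+\frac{\Gamma(z_n)-O(n^{-1/5})}{n+1}.
\]
The errors are summable and $K$ is bounded. So $K(z_n)$ converges and $\sum_n\Gamma(z_n)/n<\infty$.

Suppose that $\Gamma(z_n)\ge2\epsilon>0$ infinitely often. As $|z_{n+1}-z_n|\le C/n$ and $\Gamma$ is uniformly continuous, there is $t>0$ such that $\Gamma(z_i)\ge\epsilon$ for $n\le i\le(1+t)n$ after each such $n$. This contradicts summability. Hence $\Gamma(z_n)\to0$, and $W(\theta_n)$ converges. Every limit point of $(\theta_n)$ equals $\vartheta(y)$ for some $z=(y,\mu)\in\mathcal X$ with $\Gamma(z)=0$. Then the affine function $w\mapsto\mu+w\cdot y$ lies below $f$ and touches it at $w(\vartheta(y))$. So $y\in\partial f(w(\vartheta(y)))$, and $\vartheta(y)$ is self-justifying.

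\textbf{Finiteness.} Every $\zeta\in\R^k$ has a unique decomposition $\zeta=\hat w(\zeta)+\hat y(\zeta)$ with $\hat y(\zeta)\in\partial f(\hat w(\zeta))$. Here $\hat w$ is the proximal map of $f$, and both $\hat w$ and $\hat y$ are $1$-Lipschitz. The map
\[
\Psi(\zeta)\equiv\frac{\hat w(\zeta)-\gamma\vartheta(\hat y(\zeta))}{1-\gamma}
\]
is Lipschitz from $\R^k$ to $\R^k$ and does not depend on $\theta^*$. Let $\theta$ be self-justifying, with associated $y$. Then $\zeta=w(\theta)+y$ lies in a fixed ball, $\Psi(\zeta)=\theta^*$, and $\theta=\vartheta(\hat y(\zeta))$. By the area formula \citep[Section 3.3]{EG}, the number of preimages of $\theta^*$ in that ball, integrated over $\theta^*$, equals the integral of $|\det D\Psi|$ over the ball. This is finite, so the number is finite for almost every $\theta^*$. A connected subset of a finite set is a point. \qed

\section{Proofs of Theorems \ref{thm:char} and \ref{thm:speed}}\label{app:B}

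\subsection{Genericity}

By (S1), $\nabla f$ is a $C^1$ diffeomorphism onto an open set. Fix a face of $\Theta$, with parallel space $T$ and normal cone $\mathcal N\subseteq T^\perp$. A point $\theta$ in the relative interior of this face is self-justifying if and only if, for some $\nu\in\mathcal N$,
\[
\theta^*=\frac{(\nabla f)^{-1}(\nabla h(\theta)+\nu)-\gamma\theta}{1-\gamma}.
\]
The right-hand side is a $C^1$ function of $(\theta,\nu)$ on an open subset of the product of the face with $T^\perp$, which has dimension $k$. By Sard's theorem, its critical values form a null set. The image of the points with $\nu$ on the relative boundary of $\mathcal N$ is also null. At a regular point, no non-zero $e\in T$ has $(\gamma\nabla^2f(w(\theta))-\nabla^2h(\theta))e\in T^\perp$. This says that the Hessian of $W$ is nonsingular on $T$. There are finitely many faces, so part 1 of Theorem~\ref{thm:char} follows.

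\subsection{Local notation}

Fix a nondegenerate self-justifying $\tc$. An invertible linear change of $\theta$, with the dual change of $q$, preserves the model. So we may assume that $\nabla^2h(\tc)$ is the identity. Let $\Pi$ be the orthogonal projection onto $T$, and write $x^\perp\equiv x-\Pi x$. The operator $J\equiv\gamma\Pi\nabla^2f(\wc)$ on $T$ is symmetric and positive definite. Its top eigenvalue is $\lambda$, and $1$ is not an eigenvalue.

Since $\nu$ is in the relative interior of the normal cone, $\Pi\nu=0$ and there is $c_1>0$ with
\begin{equation}\label{eq:sc}
-\nu\cdot x\ge c_1|x^\perp|\qquad\text{for all }x\in\Theta-\tc .
\end{equation}
A second-order expansion of $W$ now shows that $\tc$ is a local maximizer if $\lambda<1$, and is not if $\lambda>1$.

Put $x_n\equiv\theta_n-\tc$ and $D_n\equiv\sum_{i\le n}(q_i-Q_i)$. As $\theta_n$ maximizes $G_n$, there are $g_i\in\partial\varphi(\theta_n,s_i)$, depending on $n$, such that
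\begin{equation}\label{eq:foc}
\sum_{i\le n}(q_i-g_i)\ \text{ is an outward normal to $\Theta$ at $\theta_n$.}
\end{equation}
If $s_1,\dots,s_n$ is $(\kappa,r)$-firm, then Lemma~\ref{lem:firm} and (S2) give, for any $\F_n$-measurable $w\in\Theta$,
\begin{equation}\label{eq:follow}
\Prob\big(a_{n+1}\ne\sigma_w(s_{n+1})\mid\F_n\big)\le C\big(r+1/\kappa+|w-w(\theta_n)|\big).
\end{equation}
The mean attributes of $\sigma_w$ are $\nabla f(w)$, and $\E[Q_i]=\nabla h(\tc)$. Therefore
\begin{equation}\label{eq:drift}
\big|\E[D_{n+1}-D_n\mid\F_n]-\nu-[\nabla f(\wc+\gamma x_n)-\nabla f(\wc)]\big|\le C(r+1/\kappa).
\end{equation}

\subsection{Local maximizers are reached}

\begin{lemma}\label{lem:reach}
If $\lambda<1$, then $\Prob(\theta_n\to\tc)>0$.
\end{lemma}

\begin{proof}
Call a list of $j$ states \emph{typical} if it satisfies (a) and (c) of Lemma~\ref{lem:typical} with $n=j$. Let $N$ be large. By that lemma, there is a positive-probability set of lists $s_1,\dots,s_N$ with the following property. When the list is extended by fresh independent states, with probability at least $3/4$ all its initial segments of length $j\ge N$ are typical. Condition on such a list.

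\textbf{Step 1: A run of luck.} Consider
\[
\E\big[\max\{0,\ e\cdot(q(\sigma_w(s),s)-Q(\tc,s))\}\big]
\]
for $w\in\Theta$ and unit vectors $e$. It is continuous in $(w,e)$ by (S2) and positive by (S3), so it is at least some $2\epsilon_0>0$. All later records are $(cN,C_1\log N/N)$-firm. So for large $N$, by \eqref{eq:follow}, the positive part of $e\cdot(D_{n+1}-D_n)$ has conditional mean at least $\epsilon_0$, for every $n\ge N$ and every $\F_n$-measurable $e$. The increments of $D$ have norm at most $2\bar q$. Hence $e\cdot(D_{n+1}-D_n)\ge\epsilon_0/2$ with conditional probability at least $\epsilon_0/(4\bar q)$.

Let $e$ point from $D_n$ to $N\nu$. If $|D_n-N\nu|\ge C_0\equiv5\bar q^2/\epsilon_0$, such an increment lowers $|D_n-N\nu|^2$ by at least $\bar q^2$. So the first time $\tau\ge N$ at which $|D_\tau-N\nu|\le C_0$ is finite with positive probability. Condition on $\tau<\infty$ and on $\F_\tau$.

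\textbf{Step 2: Locating the rationale.} Call all rounds other than $N+1,\dots,\tau$ \emph{ordinary}. At time $n\ge\tau$ there have been $j=N+n-\tau$ ordinary rounds. Put $\hat Z_j\equiv D_n-j\nu$, so that $|\hat Z_N|\le C_0$. The states after $\tau$ are fresh. Hence, by the choice of the first $N$ states and by Azuma's inequality, the following event has conditional probability at least $1/2$ for large $N$. For every $j\ge N$, the first $j$ ordinary states are typical, and the martingale part of $\hat Z_j-\hat Z_N$ has norm at most $j^{2/3}$. We work on this event.

Write $x=x_n$. By \eqref{eq:foc}, $D_n\cdot x\ge\sum_{i\le n}(g_i-Q_i)\cdot x$. Each term on the right is non-negative by convexity, so we may drop the rounds that are not ordinary. Property (c) then gives
\begin{equation}\label{eq:vi}
(\hat Z_j/j+\nu)\cdot x\ge[\nabla h(\tc+x)-\nabla h(\tc)]\cdot x-j^{-1/3}|x| .
\end{equation}
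Let $\zeta_j\equiv|\hat Z_j|/j+j^{-1/3}$. By \eqref{eq:sc} and strong convexity, $c_2|x|^2+c_1|x^\perp|\le\zeta_j|x|$ for some $c_2>0$. Thus $|x|\le\zeta_j/c_2$ and $|x^\perp|\le\zeta_j|x|/c_1$.

Fix $\epsilon>0$ such that $\lambda'\equiv(\lambda+\epsilon)/(1-\epsilon)$ is in $(0,1)$. There is $\bar\zeta\in(0,c_1)$, independent of $N$, such that whenever $\zeta_j\le\bar\zeta$,
\begin{equation}\label{eq:local}
(1-\epsilon)|x|\le|\Pi\hat Z_j|/j+j^{-1/3},\qquad
\big|\Pi[\nabla f(\wc+\gamma x)-\nabla f(\wc)]\big|\le(\lambda+\epsilon)|x| .
\end{equation}
The first inequality follows from \eqref{eq:vi}, because $\nabla^2h(\tc)$ is the identity and $(\hat Z_j/j+\nu)\cdot x^\perp\le0$ by \eqref{eq:sc}. The second follows from a first-order expansion and the bound on $|x^\perp|$.

\textbf{Step 3: Staying close.} The record is $(cj,C_1\log j/j)$-firm. By \eqref{eq:drift} and \eqref{eq:local}, when $\zeta_j\le\bar\zeta$ the conditional mean of $\hat Z_{j+1}-\hat Z_j$ has norm at most $C(|\Pi\hat Z_j|/j+j^{-1/3})$. Its projection onto $T$ has norm at most $\lambda'|\Pi\hat Z_j|/j+Cj^{-1/3}$.

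Fix $\alpha\in(\max\{\lambda',2/3\},1)$. We claim that $|\Pi\hat Z_j|\le j^\alpha$ and $|\hat Z_j|\le C_2j^\alpha$ for all $j\ge N$, where $C_2$ does not depend on $N$. Suppose that this holds for all $i$ with $N\le i<j$. If $N$ is large given $C_2$, then $\zeta_i\le\bar\zeta$ for these $i$. Hence
\[
|\Pi\hat Z_j|\le C_0+j^{2/3}+\sum_{N\le i<j}\big(\lambda'i^{\alpha-1}+Ci^{-1/3}\big)\le\frac{\lambda'}{\alpha}j^\alpha+Cj^{2/3}\le j^\alpha .
\]
Likewise $|\hat Z_j|\le C_0+j^{2/3}+C\sum_{i<j}i^{\alpha-1}\le C_2j^\alpha$, for a constant $C_2$ determined by $C_0$, $C$ and $\alpha$. The claim follows by induction. So $\zeta_j\to0$, and $x_n\to0$.
\end{proof}

\subsection{Dynamics near a limit}

We start with a deterministic lemma.

\begin{lemma}\label{lem:cone}
Suppose that $T\ne\{0\}$. Let $\alpha>0$ be at distance $d>0$ from the spectrum of $J$. For $U\in T$, let $U^+$ and $U^-$ be its components in the eigenspaces above and below $\alpha$, and put $\mathcal H(U)\equiv|U^+|^2-|U^-|^2$. There is $M_0$ such that the following holds for all $M\ge M_0$ and $c_0>0$. Suppose that
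\[
\big|U_{n+1}-U_n-JU_n/n\big|\le\frac d{10}\cdot\frac{|U_n|+c_0n^\alpha}{n}\qquad\text{for all }n\ge M .
\]
If $\mathcal H(U_n)\ge c_0^2n^{2\alpha}$ for some $n\ge M$, then $\liminf_n|U_n|/n^{\alpha+d/2}>0$. Otherwise $U_n=O(n^\alpha)$.
\end{lemma}

\begin{proof}
Let $X_n=U_n/(c_0n^\alpha)$. For $M_0$ large,
\[
X_{n+1}=X_n+\frac{(J-\alpha)X_n+r_n}{n},\qquad|r_n|\le\frac d8(|X_n|+1).
\]
Note that $(X^+-X^-)\cdot(J-\alpha)X\ge d|X|^2$. If $\mathcal H(X_n)\ge1$, then $|X_n|\ge1$, and
\[
\mathcal H(X_{n+1})-\mathcal H(X_n)\ge\Big(2d-\frac d2-\frac Cn\Big)\frac{|X_n|^2}{n}\ge\frac dn\,\mathcal H(X_n).
\]
From then on $\mathcal H(X_n)$ grows at least as fast as a positive multiple of $n^d$, which is the first claim. Otherwise, $|X_n|\le2|X_n^-|+1$ for all $n\ge M$. Then
\[
|X^-_{n+1}|\le\Big(1-\frac{3d}{4n}\Big)|X_n^-|+\frac d{4n},
\]
so $X_n$ is bounded.
\end{proof}

Let $\mathcal E$ be the event $\theta_n\to\tc$. Define
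\[
Z_n\equiv\Pi D_n,\qquad \xi_i\equiv\Pi\big[q(\sigma_{\wc}(s_i),s_i)-Q_i\big],\qquad S_n\equiv\sum_{i\le n}\xi_i .
\]
The $\xi_i$ are i.i.d.\ and bounded, with mean $\Pi\nu=0$. By (S3), their covariance on $T$ is nonsingular.

For $x\in T$, let $\chi(x)\equiv\Pi[\nabla h(\tc+x)-\nabla h(\tc)]$. Its derivative at $0$ is the identity, so it has a local $C^1$ inverse. For $z$ in a small ball around $0$ in $T$, let
\[
b(z)\equiv\Pi\big[\nabla f(\wc+\gamma\chi^{-1}(z))-\nabla f(\wc)\big],
\]
and set $b=0$ elsewhere. Then $b$ is $C^1$ near $0$, with $b(0)=0$ and $Db(0)=J$. Put $U_n\equiv\sum_{1\le i<n}b(Z_i/i)$.

\begin{lemma}\label{lem:expand}
There is $\eta\in(0,1/4)$ such that, almost surely on $\mathcal E$:
\begin{enumerate}
\item[(i)] $x_n\in T$ for all large $n$, $Z_n/n\to0$, and $x_n=\chi^{-1}(Z_n/n)+o(n^{-1/2-\eta})$.
\item[(ii)] $Z_n=U_n+S_n+o(n^{1/2-\eta})$.
\item[(iii)] $Z_n=O(n^\alpha)$ for every $\alpha>\max\{\lambda,1/2\}$.
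\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\mathcal E$ and use Lemma~\ref{lem:typical}. By \eqref{eq:drift} and the martingale law of large numbers, $D_n/n\to\nu$, and so $Z_n/n\to0$. By (c), $n^{-1}\sum_{i\le n}(g_i-Q_i)\to0$. So the normal vector $\nu_n\equiv n^{-1}\sum_{i\le n}(q_i-g_i)$ from \eqref{eq:foc} tends to $\nu$. Near $\tc$, the polytope is invariant under small translations in $T$, so $\Pi\nu_n=0$ for large $n$. Then \eqref{eq:sc} gives
\[
0\le\nu_n\cdot x_n\le(|\nu_n-\nu|-c_1)|x_n^\perp| ,
\]
and hence $x_n\in T$ for large $n$. If $T=\{0\}$ we are done, so suppose not.

For large $n$ we have $Z_n=\Pi\sum_{i\le n}(g_i-Q_i)$. Let $\epsilon_n\equiv(1+\sqrt{n|x_n|})\,n^{-1}\log^2n$. By (c) and \eqref{eq:drift},
\begin{equation}\label{eq:bahadur}
x_n=\chi^{-1}(Z_n/n)+O(\epsilon_n),\qquad\E[Z_{n+1}-Z_n\mid\F_n]=b(Z_n/n)+O(\epsilon_n).
\end{equation}
Since $\epsilon_n=O(n^{-1/2}\log^2n)$, Azuma's inequality gives $Z_n=U_n+O(n^{1/2}\log^2n)$. Therefore
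\[
U_{n+1}-U_n-JU_n/n=\big[o(|U_n|)+O(n^{1/2}\log^2n)\big]/n .
\]
So Lemma~\ref{lem:cone} applies, with $c_0=1$ and $M$ large, to every $\alpha>1/2$ that is not an eigenvalue. If also $\alpha>\lambda$, then $\mathcal H\le0$, and (iii) follows.

Since $1$ is not an eigenvalue, we can fix $\beta\in(0,1/3)$ such that $\alpha=1-\beta$ has $d>2\beta$. Then $\alpha+d/2>1$, while $U_n=O(n)$. Lemma~\ref{lem:cone} forces $U_n=O(n^{1-\beta})$. Hence $x_n=O(n^{-\beta})$, and so $\epsilon_n=O(n^{-1/2-\beta/3})$. With $\eta=\beta/4$, this proves (i).

For (ii), write $Z_{n+1}-Z_n=\xi_{n+1}+\pi_{n+1}$. By \eqref{eq:bahadur}, the conditional means of the $\pi_i$ sum to $U_n+O(n^{1/2-\beta/3})$. We have $\pi_{n+1}=0$ unless $a_{n+1}\ne\sigma_{\wc}(s_{n+1})$. So by \eqref{eq:follow}, the conditional variance of $\pi_{n+1}$ is $O(n^{-\beta})$ on $\mathcal E$. These variances, divided by $n^{1-2\beta/3}$, have a finite sum. The martingale convergence theorem and Kronecker's lemma show that the martingale part of $\sum_{i\le n}\pi_i$ is $o(n^{1/2-\beta/3})$ on $\mathcal E$.
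\end{proof}

The last lemma shows that noise cannot be undone faster than the feedback ratio allows. We compare two copies of the agent whose luck differs over a short window.

\begin{lemma}\label{lem:copies}
Let $\alpha\in(1/2,\lambda)$, and suppose that $\alpha$ is not an eigenvalue of $J$. Then the event $\mathcal E\cap\{Z_n=O(n^\alpha)\}$ has probability zero.
\end{lemma}

\begin{proof}
Let $d$ and $\mathcal H$ be as in Lemma~\ref{lem:cone}. Choose $r_0>0$ so that $b$ is $C^1$ and $\|Db-J\|\le d/10$ on the ball of radius $r_0$. Let $\mathcal E_N$ be the event that $Z_n=O(n^\alpha)$ and that, for all $n\ge N$,
\[
|Z_n|\le r_0n\qquad\text{and}\qquad|Z_n-U_n-S_n|\le n^{1/2-\eta}.
\]
These events increase with $N$. By Lemma~\ref{lem:expand}, it suffices to show that each is null.

Given $N$, put $M=N+\lceil N^{1-\eta}\rceil$ and $\varrho=\sqrt{M-N}$. Given a history of length $N$, continue it in two ways. In rounds $N+1,\dots,M$, the two copies face independent states. After round $M$, they face the same states. Any randomizations are independent. Each copy has the correct conditional distribution. Mark the second copy with primes.

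By the central limit theorem, $(S_M-S'_M)/\varrho$ tends in distribution to a nonsingular Gaussian on $T$. As $\alpha<\lambda$, the open set $\{\mathcal H>2\}$ is non-empty. With Kolmogorov's maximal inequality, this gives constants $p_0>0$ and $C_3$ such that for all large $N$, with probability at least $p_0$,
\begin{equation}\label{eq:split}
\mathcal H(S_M-S'_M)\ge2\varrho^2\qquad\text{and}\qquad\max_{N\le n\le M}|S_n-S'_n|\le C_3\varrho .
\end{equation}

Suppose that some $\mathcal E_{N_1}$ has positive probability. By L\'evy's zero--one law, for arbitrarily large $N\ge N_1$ there is a history of length $N$ after which $\mathcal E_{N_1}$, and hence $\mathcal E_N$, has conditional probability above $1-p_0/2$. Then with positive probability, both copies are in $\mathcal E_N$ and \eqref{eq:split} holds. We show that this is impossible for large $N$.

Let $\Delta_n\equiv(U_n+S_n)-(U'_n+S'_n)$. Then $\Delta_N=0$, and for $n\ge N$,
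\begin{gather}
|Z_n-Z'_n-\Delta_n|\le2n^{1/2-\eta},\label{eq:close}\\
\Delta_{n+1}-\Delta_n=b(Z_n/n)-b(Z'_n/n)+\xi_{n+1}-\xi'_{n+1}.\notag
\end{gather}
Let $\bar\Delta\equiv\max_{N\le n\le M}|\Delta_n|$. Over the window, the terms involving $b$ contribute at most $CN^{-\eta}(\bar\Delta+N^{1/2-\eta})$ in total. Note that $N^{1/2-\eta}=o(\varrho)$. By \eqref{eq:split}, it follows that $\bar\Delta=O(\varrho)$ and then that $\Delta_M=S_M-S'_M+o(\varrho)$. So $\mathcal H(\Delta_M)\ge\varrho^2$ for large $N$.

For $n\ge M$ the noise cancels, and
\[
\big|\Delta_{n+1}-\Delta_n-J\Delta_n/n\big|\le\frac{(d/10)|\Delta_n|+Cn^{1/2-\eta}}{n}.
\]
Let $c_0=\varrho M^{-\alpha}$. For large $N$ we have $Cn^{1/2-\eta}\le(d/10)c_0n^\alpha$ for all $n\ge M$. Lemma~\ref{lem:cone} now shows that $|\Delta_n|/n^\alpha\to\infty$. But $Z_n$ and $Z'_n$ are both $O(n^\alpha)$, so $\Delta_n=O(n^\alpha)$ by \eqref{eq:close}. This is a contradiction.
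\end{proof}

\subsection{Completing the proofs}

\textbf{Theorem~\ref{thm:char}.} If $\tc$ is a local maximizer, then $\lambda<1$, and Lemma~\ref{lem:reach} applies. If not, then $\lambda>1$, and we can choose $\alpha\in(1,\lambda)$ that is not an eigenvalue. Since $Z_n=O(n)$ always, Lemma~\ref{lem:copies} gives $\Prob(\mathcal E)=0$. This proves part 2. Every local maximizer of $W$ is self-justifying, so the last sentence of the theorem follows from parts 1 and 2 and Theorem~\ref{thm:conv}. \qed

\medskip
\textbf{Theorem~\ref{thm:speed}.} The vertex case is in Lemma~\ref{lem:expand}(i). Suppose that $T\ne\{0\}$, and let $\alpha^*\equiv\limsup_n\log|Z_n|/\log n$. The following hold almost surely on $\mathcal E$.

By Lemma~\ref{lem:expand}(iii), $\alpha^*\le\max\{\lambda,1/2\}$. If $\lambda>1/2$, then Lemma~\ref{lem:copies}, applied to a sequence of exponents rising to $\lambda$, gives $\alpha^*\ge\lambda$. If $Z_n=O(n^\alpha)$ for some $\alpha\in(0,1/2)$, then $U_n=O(n^\alpha)$, and Lemma~\ref{lem:expand}(ii) gives $S_n=o(\sqrt n)$. This contradicts the law of the iterated logarithm, so $\alpha^*\ge1/2$.

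Thus $\alpha^*=\max\{\lambda,1/2\}$. By Lemma~\ref{lem:expand}(i), $\limsup_n\log|x_n|/\log n=\alpha^*-1$. \qed

\section{Proofs of the propositions}\label{app:C}

\subsection{Proof of Proposition \ref{prop:smooth}}

For independent nondegenerate Gaussians $\varepsilon_j$, the function $\Phi(u)=\E[\max_j(u_j+\varepsilon_j)]$ is smooth and convex, with bounded derivatives. Its partial derivatives are positive and sum to one. Its Hessian has negative off-diagonal entries and zero row sums, so the kernel of the Hessian consists of the constant vectors.

Conditional on all shocks but the final ones, the expectation of $\varphi(\theta,s)$ has the form $\Phi(u)$, where $u_a$ is a constant plus $\theta\cdot q(a)$. The attributes affinely span $\R^k$, so $h$ is $C^2$ with positive definite Hessian.

For $f$, use backward induction. Leaving aside shocks already incurred, the classical value at a node, just before its shocks are seen, is $Y=\Phi(u)$. At the last stage, $u_j$ is a constant plus $\theta\cdot q(a)$. At earlier stages, $u_j$ is a finite average of the values $Y$ at the nodes that follow action $j$. So $f$ is smooth. Differentiating twice in a direction $e$ gives
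\[
Y''=\sum_j\Phi_j\,u_j''+(u')^\top\nabla^2\Phi\,u',
\]
and all terms are non-negative. If $f''=0$, then $Y''=0$ at every node, so at every node the $u_j'$ are equal. Working backward, $Y'$ equals $e\cdot q(a)$ for every sequence $a$ through the node. Hence $e\cdot q$ is constant, and $e=0$. This proves (S1).

At each node, the difference between the values of two actions contains an independent Gaussian term. It is thus smaller than $\epsilon$ in absolute value with probability $O(\epsilon)$, uniformly in $w$. The action tree is finite, which gives (S2).

Finally, $\sigma_w$ plays each sequence $a$ with positive probability. Given that it does, the final shocks make each sequence $a'$ the unique \textit{ex post} optimum with positive probability. For every $e\ne0$, some pair has $e\cdot q(a)>e\cdot q(a')$. This gives (S3). \qed

\subsection{Proof of Proposition \ref{prop:cure}}

\textbf{Part 1.} As $\theta^*$ is interior and $w(\theta^*)=\theta^*$, it is self-justifying only if $\nabla I(\theta^*)=0$. So by Theorem~\ref{thm:conv}, $\theta^*$ is not a limit point of $(\theta_n)$. The function $\mathcal L$ is continuous, and by strict convexity it is positive away from $\theta^*$. Hence $\liminf_n\mathcal L(\theta_n)>0$.

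In the notation of Appendix~\ref{app:A}, $\mu_{n+1}+w(\theta_n)\cdot y_{n+1}-f(w(\theta_n))\to0$. By compactness and differentiability, $y_{n+1}-\nabla f(w(\theta_n))\to0$. So the expected material loss, $f(\theta^*)-\mu_{n+1}-\theta^*\cdot y_{n+1}$, equals $\mathcal L(\theta_n)+o(1)$.

\textbf{Part 2.} Let $\theta\ne\theta^*$ be self-justifying. Since $\theta-w(\theta)=(1-\gamma)(\theta-\theta^*)$, the first-order condition and strict convexity give
\[
(\theta-\theta^*)\cdot\nabla h(\theta)\le(\theta-\theta^*)\cdot\nabla f(w(\theta))<(\theta-\theta^*)\cdot\nabla f(\theta).
\]
If $I$ is constant, no such $\theta$ exists, and Theorem~\ref{thm:conv} gives $\theta_n\to\theta^*$.

\textbf{Part 3.} Taking expectations under $\sigma_{w(\theta)}$,
\[
W(\theta)=(1-\gamma)\E[v_{\theta^*}]+\gamma\big(\E[v_\theta]-h(\theta)\big)\le(1-\gamma)\big(f(\theta^*)-\mathcal L(\theta)\big).
\]
Compare this with $W(\theta^*)=(1-\gamma)f(\theta^*)-\gamma I(\theta^*)$. \qed

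\subsection{Proof of Proposition \ref{prop:gauss}}

Let $\psi(x)=\E[\max_a(x\cdot q(a)+\varepsilon_a)]$, which has a positive definite Hessian. Then $h(\theta)=\psi(\theta-p)$ and $f(\theta)=\rho\,\psi((\theta-p)/\rho)$. Put
\[
\tilde\theta\equiv p+\frac{w(\theta)-p}{\rho}=\tc+\frac\gamma\rho(\theta-\tc).
\]
Then $\nabla W(\theta)=\gamma[\nabla\psi(\tilde\theta-p)-\nabla\psi(\theta-p)]$. This vanishes only at $\tc$, where $\gamma\nabla^2f(\wc)=(\gamma/\rho)\nabla^2h(\tc)$. So $\tc$ is the only possible interior self-justifying rationale. If it is interior, it is nondegenerate with $\lambda=\gamma/\rho$.

\textbf{Part 1.} Here $\tilde\theta\in\Theta$ for all $\theta\in\Theta$. So a self-justifying $\theta$ has $\nabla W(\theta)\cdot(\tilde\theta-\theta)\le0$. Strict convexity of $\psi$ forces $\tilde\theta=\theta$, that is, $\theta=\tc$. Theorem~\ref{thm:conv} gives convergence, and $\wc-p=\rho(\tc-p)$ gives the formula.

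\textbf{Part 2.} By Theorem~\ref{thm:conv}, the set of limit points is connected and consists of self-justifying rationales. So either it lies in the boundary, or $\tc$ is interior and $\theta_n\to\tc$. The latter event has probability zero by Theorem~\ref{thm:char}, since $\lambda>1$.

\textbf{Part 3.} Convergence to an endpoint follows from part 2 and connectedness. The derivative $W'(\theta)$ has the sign of $\tilde\theta-\theta$, which is the sign of $\theta-\tc$. So both endpoints are nondegenerate local maximizers, and Theorem~\ref{thm:char} applies to each. \qed

\begin{thebibliography}{99}

\bibitem[Acharya et al.(2018)]{ABS} Acharya, A., M. Blackwell, and M. Sen (2018): ``Explaining Preferences from Behavior: A Cognitive Dissonance Approach,'' \textit{Journal of Politics}, 80, 400--411.

\bibitem[Arthur(1989)]{Arthur} Arthur, W. B. (1989): ``Competing Technologies, Increasing Returns, and Lock-In by Historical Events,'' \textit{Economic Journal}, 99, 116--131.

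\bibitem[Bahadur(1966)]{Bahadur} Bahadur, R. R. (1966): ``A Note on Quantiles in Large Samples,'' \textit{Annals of Mathematical Statistics}, 37, 577--580.

\bibitem[Bena\"im(1999)]{Benaim} Bena\"im, M. (1999): ``Dynamics of Stochastic Approximation Algorithms,'' \textit{S\'eminaire de Probabilit\'es XXXIII}, 1--68.

\bibitem[Bernheim et al.(2021)]{BBMZ} Bernheim, B. D., L. Braghieri, A. Mart\'inez-Marquina, and D. Zuckerman (2021): ``A Theory of Chosen Preferences,'' \textit{American Economic Review}, 111, 720--754.

\bibitem[Brandi\`ere and Duflo(1996)]{BD} Brandi\`ere, O. and M. Duflo (1996): ``Les algorithmes stochastiques contournent-ils les pi\`eges?'' \textit{Annales de l'Institut Henri Poincar\'e (B)}, 32, 395--427.

\bibitem[Epstein and Kopylov(2006)]{EK} Epstein, L. and I. Kopylov (2006): ``Cognitive Dissonance and Choice,'' RCER Working Paper 525.

\bibitem[Esponda and Pouzo(2016)]{EP} Esponda, I. and D. Pouzo (2016): ``Berk--Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models,'' \textit{Econometrica}, 84, 1093--1130.

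\bibitem[Esponda et al.(2021)]{EPY} Esponda, I., D. Pouzo, and Y. Yamamoto (2021): ``Asymptotic Behavior of Bayesian Learners with Misspecified Models,'' \textit{Journal of Economic Theory}, 195, 105260.

\bibitem[Evans and Gariepy(1992)]{EG} Evans, L. C. and R. F. Gariepy (1992): \textit{Measure Theory and Fine Properties of Functions}, CRC Press.

\bibitem[Eyster(2002)]{Eyster} Eyster, E. (2002): ``Rationalizing the Past: A Taste for Consistency,'' working paper.

\bibitem[Eyster, Li, and Ridout(2021)]{ELR} Eyster, E., S. Li, and S. Ridout (2021): ``A Theory of Ex Post Rationalization,'' arXiv:2107.07491.

\bibitem[Freedman(1965)]{Freedman} Freedman, D. A. (1965): ``Bernard Friedman's Urn,'' \textit{Annals of Mathematical Statistics}, 36, 956--970.

\bibitem[Heidhues et al.(2021)]{HKSconv} Heidhues, P., B. K\H{o}szegi, and P. Strack (2021): ``Convergence in Models of Misspecified Learning,'' \textit{Theoretical Economics}, 16, 73--99.

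\bibitem[Heidhues et al.(2025)]{HKSself} Heidhues, P., B. K\H{o}szegi, and P. Strack (2025): ``Misinterpreting Yourself,'' working paper.

\bibitem[Hill et al.(1980)]{HLS} Hill, B. M., D. Lane, and W. Sudderth (1980): ``A Strong Law for Some Generalized Urn Processes,'' \textit{Annals of Probability}, 8, 214--226.

\bibitem[Hornsby and Love(2020)]{HL} Hornsby, A. N. and B. C. Love (2020): ``How Decisions and the Desire for Coherency Shape Subjective Preferences over Time,'' \textit{Cognition}, 200, 104244.

\bibitem[Kleinberg et al.(2021)]{KORS} Kleinberg, J., S. Oren, M. Raghavan, and N. Sklar (2021): ``Stochastic Model for Sunk Cost Bias,'' arXiv:2106.11003.

\bibitem[Liu(2026)]{Liu} Liu, Z. (2026): ``Persistent Mixed Worldviews in the Theory of Chosen Preferences,'' arXiv:2609.19316.

\bibitem[Monderer and Shapley(1996)]{MS} Monderer, D. and L. S. Shapley (1996): ``Fictitious Play Property for Games with Identical Interests,'' \textit{Journal of Economic Theory}, 68, 258--265.

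\bibitem[Pemantle(1990)]{Pemantle} Pemantle, R. (1990): ``Nonconvergence to Unstable Points in Urn Models and Stochastic Approximations,'' \textit{Annals of Probability}, 18, 698--712.

\bibitem[Thaler(1980)]{Thaler} Thaler, R. (1980): ``Toward a Positive Theory of Consumer Choice,'' \textit{Journal of Economic Behavior and Organization}, 1, 39--60.

\bibitem[Yang(2025)]{Yang} Yang, Y. (2025): ``An Axiomatic Model of Cognitive Dissonance,'' working paper, Boston University.

\bibitem[Yariv(2005)]{Yariv} Yariv, L. (2005): ``I'll See It When I Believe It: A Simple Model of Cognitive Consistency,'' working paper.

\end{thebibliography}

\end{document}
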